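\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{T_e\mathscr{D}_\mu}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Exact universality of ideal fluids]{Swirl and the exact universality of ideal fluids\\ on Riemannian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth flow on a closed $d$-manifold is smoothly conjugate to the restriction of the incompressible Euler equations to an invariant manifold of smooth velocity fields. The fluid domain is the torus of dimension $6d+9$, with a metric as close to the flat one as we please. Such a result was known only after a small perturbation of the flow, and with no bound on the dimension in terms of $d$. The proof uses the transport of swirl for flows invariant under Killing fields. As an example in low dimension we find horseshoes of smooth Euler solutions on nearly flat four-tori.
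\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold with volume form $\mu$, and let $\Vect$ denote the space of smooth divergence-free vector fields on $M$. The velocity of an ideal fluid filling $M$ is a curve in this space satisfying
\begin{equation}\label{eq:Euler}
\partial_t u+\nabla_u u=-\nabla p,\qquad \diver u=0 .
\end{equation}
Since the work of Arnold \cite{Ar} and of Ebin and Marsden \cite{EM} these equations have been regarded as a dynamical system on $\Vect$, obtained by reduction from the geodesic flow of the group of volume-preserving diffeomorphisms.

Tao \cite{Tao1} proposed to investigate whether this system is universal when $M$ is allowed to vary, that is, which finite-dimensional flows occur as its restrictions to invariant manifolds. He showed that every homogeneous quadratic ODE preserving a positive definite quadratic form does occur. Torres de Lizaur \cite{TdL} extended this to polynomial vector fields on spheres and tori. He deduced that any vector field on a closed manifold $N$ occurs \emph{after an arbitrarily small perturbation}, on a manifold $M$ whose dimension grows with the degree of an approximating polynomial. Building on this, Cardona, Miranda and Peralta-Salas \cite{CMP} obtained Turing complete Euler dynamics, with a bound of order $10^{35}$ for $\dim M$. These results leave two questions. Can the perturbation be dispensed with? Can $\dim M$ be bounded in terms of $\dim N$?

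The questions concern the evolution of the velocity field. They are different from the problem of realizing a given flow by the particle paths of a steady solution, for which see \cite{CMPP1,CMPP2}. Recent related work includes that of Buttsworth and Orchard \cite{BO} on fluids with large symmetry groups, and that of Heslin and Preston \cite{HP}, who construct explicit non-stationary solutions and ask what further time dependence is possible in higher dimensions.

In this paper we answer both questions affirmatively. \emph{Every} smooth vector field on the torus $\T^k$ occurs in the Euler equations of a Riemannian metric on $\T^{3k+9}$, with its own time parameter. Hence every smooth vector field on a closed $d$-manifold occurs on $\T^{6d+9}$. The metric can be taken arbitrarily $C^\infty$-close to the flat one. Moreover, for each $d$ there is a single metric on $\T^{6d+9}$ which carries a dense set of flows on all closed $d$-manifolds at once.

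Our starting point is the paper of Lichtenfelz, Misio{\l}ek and Preston \cite{LMP}. They show that for a flow invariant under a Killing field $K$ on a 3-manifold the swirl $g(u,K)$ is transported by the fluid, and that the Euler equations descend to the orbit space, where the geometry determines how the swirl acts back on the flow. We use several commuting Killing fields and choose the geometry so that the swirls $\sigma_i$ determine the flow completely. The reduced equations are then
\begin{equation}\label{eq:reduced}
\partial_t\sigma+Z_\sigma\cdot\nabla\sigma=0,\qquad \diver Z_\sigma=0,
\qquad\text{where}\quad Z_\sigma=\sum_i\sigma_iZ_i ,
\end{equation}
and the vector fields $Z_i$ on the orbit space are at our disposal. The metrics that achieve this generalize the one in \cite{Tao1}, and rest on the same completion of the square as Ma\~n\'e's Lagrangian $\frac12|\dot y-Z(y)|^2$.

The main difficulty is that $Z_\sigma$ is linear in finitely many swirls, which at first sight produces only polynomial nonlinearities. We overcome it by sending the fluid around a circle along which the metric varies. In one circuit each particle sums the whole Fourier series of a prescribed smooth function, one term after another, and so applies a prescribed diffeomorphism to the data that it carries. Intermediate results are erased by undoing the steps that created them, as in Bennett's reversible computation \cite{Be}.

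Section \ref{sec:background} fixes the terminology. In Section \ref{sec:swirl} we derive \eqref{eq:reduced} and reduce it further to an ODE along the circuit. In Section \ref{sec:programs} we show that this ODE can produce any diffeomorphism near the identity. The universality theorems are proved in Section \ref{sec:universal}. Section \ref{sec:examples} contains examples, including chaotic smooth solutions in dimension four.

\section{Background and the setup}\label{sec:background}

Throughout, $\T=\R/2\pi\Z$, smooth means $C^\infty$, and the flat metric on $\T^n$ is the standard one. For any vector field $u$ we have
\begin{equation}\label{eq:identity}
(\nabla_uu)^\flat=\iota_u\,du^\flat+\tfrac12\,d|u|^2 .
\end{equation}
A time-dependent divergence-free field therefore solves \eqref{eq:Euler} for some pressure exactly when the 1-form $\partial_tu^\flat+\iota_u\,du^\flat$ is exact at each time.

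\begin{deff}
Let $X$ be a smooth vector field with flow $\varphi_t$ on a closed manifold $N$. We say that $X$ \emph{embeds in the Euler equations on $(M,g)$} if there is a smooth injective immersion $\Phi\colon N\to\Vect$ such that
\[
u(t)=\Phi(\varphi_t(n)),\qquad t\in\R,
\]
solves \eqref{eq:Euler} for every $n\in N$.
\end{deff}

Smoothness of $\Phi$ means that $\Phi(n)(x)$ is jointly smooth on $N\times M$. Thus $\Phi(N)$ is a compact invariant manifold of global smooth solutions, and $\Phi$ conjugates $\varphi_t$ to the Euler evolution on it.

\begin{lem}\label{lem:elementary}
If $X$ embeds in the Euler equations on $(M,g)$, then so does $\lambda X$ for every $\lambda>0$, and so does the restriction of $X$ to any closed invariant submanifold.
\end{lem}

\begin{proof}
If $u(t)$ solves \eqref{eq:Euler}, then so does $\lambda u(\lambda t)$. Hence $\lambda\Phi$ embeds $\lambda X$. For the second assertion, restrict $\Phi$.
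\end{proof}

A sequence of numbers is \emph{rapidly decreasing} if it is $O(j^{-s})$ for every $s$.

\section{Flows driven by their swirls}\label{sec:swirl}

\subsection{Transport of swirl}

Let $Z_1,\dots,Z_m$ be smooth vector fields on a torus $F=\T^\ell$ with coordinates $y$. On $M=F\times\T^m$, with coordinates $(y,\theta)$, consider the Riemannian metric
\begin{equation}\label{eq:metric}
g=\Big|dy-\sum_{i=1}^m Z_i(y)\,d\theta_i\Big|^2+\sum_{i=1}^m d\theta_i^2 .
\end{equation}
The fields $K_i=\partial_{\theta_i}$ are Killing. The coframe in \eqref{eq:metric} is related to $(dy,d\theta)$ by a triangular matrix with unit diagonal, so the volume form is $dy\,d\theta$.

\begin{prop}\label{prop:swirl}
Let $\sigma(t,y)\in\R^m$ be a smooth solution of \eqref{eq:reduced} on $F$. Then
\[
u=\sum_i\sigma_i\,(K_i+Z_i)
\]
solves the Euler equations of the metric \eqref{eq:metric} with constant pressure, and its swirls are $g(u,K_i)=\sigma_i$.
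\end{prop}

\begin{proof}
The forms $dy-\sum_i Z_i\,d\theta_i$ vanish on $u$, and $d\theta_i(u)=\sigma_i$. Hence $u^\flat=\sum_i\sigma_i\,d\theta_i$ and $|u|^2=|\sigma|^2$, which identifies the swirls. Since $\sigma$ does not depend on $\theta$, we have $\diver u=\diver Z_\sigma=0$ and
\[
\iota_u\,du^\flat=\sum_i(Z_\sigma\cdot\nabla\sigma_i)\,d\theta_i-\sum_i\sigma_i\,d\sigma_i .
\]
The last sum equals $\frac12d|u|^2$, so \eqref{eq:identity} gives
\[
(\partial_tu+\nabla_uu)^\flat=\sum_i(\partial_t\sigma_i+Z_\sigma\cdot\nabla\sigma_i)\,d\theta_i=0. \qedhere
\]
\end{proof}

\subsection{Angles carried by the fluid}

A transported pair of swirls records a reference angle for each particle. Comparing it with an angular coordinate of the particle gives an angle that can be both changed and read. We now make this precise.

Fix $k\ge1$ and put $q=k+2$. We write points of $\T^q$ as
\[
w=(\alpha,\beta,\gamma),\qquad \alpha\in\T^k,\quad \beta,\gamma\in\T .
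\]
Eventually $\alpha$ will hold the state of the given dynamical system, $\beta$ a partial sum, and $\gamma$ a temporary value.

\begin{deff}\label{def:program}
A \emph{program} is a system of ODEs for $(x,w)\in\T\times\T^q$ of the form
\begin{equation}\label{eq:program}
\frac{dx}{dr}=P(r,\alpha),\qquad \frac{dw}{dr}=R(r,x,w),\qquad 0\le r\le2\pi,
\end{equation}
with the following properties.
\begin{enumerate}
\item $P$ is a linear combination of the functions $\cos\alpha_a$ and $\sin\alpha_a$, with coefficients that are smooth in $r$.
\item Each component of $R$ is a linear combination of $1$ and the functions $\cos w_b$ and $\sin w_b$, with coefficients that are smooth in $(r,x)$.
\item All coefficients vanish for $r$ near $0$ and near $2\pi$.
\end{enumerate}
\end{deff}

By (3) we may regard $r$ as a point of $\T$.

\begin{prop}\label{prop:angles}
For every program there are metrics $g_\eps$ on $\T^{3k+9}$, $\eps>0$, which have the flat volume form and converge in $C^\infty$ to the flat metric as $\eps\to0$, with the following property. Let $W(t,r,x)$ be a smooth map $\R\times\T^2\to\T^q$ whose $\alpha$-component does not depend on $x$, and suppose that
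\begin{equation}\label{eq:W}
\partial_tW+\partial_rW+P(r,W)\,\partial_xW=R(r,x,W).
\end{equation}
Then the field $U_\eps[W(t)]$ defined in \eqref{eq:U} below solves the Euler equations of $g_\eps$ with constant pressure.
\end{prop}

\begin{proof}
Let $F=\T^{q+2}$ have coordinates $(r,x,z)$, where $z\in\T^q$. Treating $w$ as a parameter, use Definition \ref{def:program} to write
\[
\partial_r+P\,\partial_x+\sum_{a=1}^qR_a\,\partial_{z_a}
=Y_0+\sum_{b=1}^q\big(\cos w_b\,Y_b+\sin w_b\,Y_b'\big).
\]
Here $Y_0,Y_b,Y_b'$ are vector fields on $F$ that do not depend on $w$. Define $m=2q+1$ vector fields on $F$ by
\[
Z_0=Y_0,\qquad Z_b=\cos z_b\,Y_b+\sin z_b\,Y_b',\qquad Z_b'=\sin z_b\,Y_b-\cos z_b\,Y_b' .
\]
Let $g_\eps$ be the metric \eqref{eq:metric} built from $\eps Z_0,\eps Z_b,\eps Z_b'$, with corresponding Killing fields $K_0,K_b,K_b'$. It lives on a torus of dimension $(q+2)+(2q+1)=3k+9$, and it tends to the flat metric as $\eps\to0$.

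Given $W$, put
\begin{equation}\label{eq:swirls}
\sigma_0=\eps^{-1},\qquad \sigma_b=\eps^{-1}\cos(z_b-W_b),\qquad \sigma_b'=\eps^{-1}\sin(z_b-W_b)
\end{equation}
and
\begin{equation}\label{eq:U}
U_\eps[W]=\sigma_0(K_0+\eps Z_0)+\sum_{b=1}^q\big(\sigma_b(K_b+\eps Z_b)+\sigma_b'(K_b'+\eps Z_b')\big).
\end{equation}
The addition formulas give $\eps(\sigma_bZ_b+\sigma_b'Z_b')=\cos W_b\,Y_b+\sin W_b\,Y_b'$. The field $Z_\sigma$ of \eqref{eq:reduced} is therefore
\[
Z_\sigma=\partial_r+P(r,W)\,\partial_x+\sum_aR_a(r,x,W)\,\partial_{z_a}.
\]
Its coefficients do not depend on $z$, and $P(r,W)$ does not depend on $x$. Hence $\diver Z_\sigma=0$. By \eqref{eq:W},
\[
(\partial_t+Z_\sigma\cdot\nabla)(z_b-W_b)=R_b-(\partial_t+\partial_r+P\partial_x)W_b=0,
\]
so all the swirls \eqref{eq:swirls} are transported. Proposition \ref{prop:swirl} applies.
\end{proof}

\section{Diffeomorphisms produced by programs}\label{sec:programs}

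We build programs from \emph{steps}. A step adds to one of the variables $x,w_1,\dots,w_q$ a real-valued function $h$ of the other variables, where $h$ has the form allowed by Definition \ref{def:program}. To carry it out on an interval $J$, we set the $r$-derivative of that variable equal to $\chi(r)h$, where $\chi\in C_c^\infty(J)$ has integral one, and keep the other variables fixed. Since $h$ is then constant along solutions, the increment is exactly $h$.

A single step can only use the first harmonics of $\alpha$. The next lemma, which is the heart of the proof, removes this restriction.

\begin{lem}\label{lem:add}
Let $f\in C^\infty(\T^k,\R)$ and let $I\subset(0,2\pi)$ be a compact interval of positive length. There is a program, with coefficients supported in $r\in I$, which keeps $\alpha$ constant and whose solutions take
\[
(x,\alpha,\beta,0)\quad\text{to}\quad\big(x,\alpha,\beta+f(\alpha),0\big)
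\]
as $r$ crosses $I$, for all $x$, $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
We first expand $f$. The map
\[
A(\alpha)=(\cos\alpha_1,\sin\alpha_1,\dots,\cos\alpha_k,\sin\alpha_k)
\]
embeds $\T^k$ in the cube $(-\pi,\pi)^{2k}$. Hence $f=\tilde f\circ A$ for a smooth real function $\tilde f$ on $\R^{2k}$ that is $2\pi$-periodic in each variable. Enumerate $\Z^{2k}$ as $\xi_2,\xi_3,\dots$ in order of nondecreasing length, so that $|\xi_j|\le j\le C(1+|\xi_j|)^{2k}$. Taking the real part of the Fourier series of $\tilde f$, we obtain
\begin{equation}\label{eq:Fourier}
f(\alpha)=\sum_{j\ge2}a_j\cos\big(\xi_j\cdot A(\alpha)+\vartheta_j\big),
\end{equation}
where $\vartheta_j\in\R$ and the sequence $a_j\ge0$ is rapidly decreasing.

Next we choose amplitudes and frequencies. Put $b_j=c\,(a_j^{1/2}+2^{-j})$, with $c>0$ so small that $b_j\le\frac12$ for all $j$. This sequence is positive and rapidly decreasing, and $a_j/b_j\le c^{-2}b_j$. Write $b_j=j^{-M_j}$, so that $M_j>0$ and $M_j\to\infty$, and define the positive integers
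\[
\lambda_j=j^{\lfloor\sqrt{M_j}\rfloor}.
\]
We have $|\xi_j|/\lambda_j\le j^{2-\sqrt{M_j}}$ and $\lambda_j^sb_j\le j^{s\sqrt{M_j}-M_j}$. Therefore, for each fixed $s\ge0$,
\begin{equation}\label{eq:rapid}
\frac{|\xi_j|}{\lambda_j},\qquad \lambda_j^s\,b_j,\qquad \lambda_j^s\,\frac{a_j}{b_j}
\qquad\text{are rapidly decreasing.}
\end{equation}

For $j\ge2$ and $\tau\in\{0,\pi/2\}$ consider the following five steps, each evaluated at the current values of the variables:
\begin{enumerate}
\item add $\arcsin\big(b_j\cos(\lambda_jx-\tau)\big)$ to $\gamma$;
\item add $\lambda_j^{-1}\,\xi_j\cdot A(\alpha)$ to $x$;
\item add $(a_j/b_j)\cos(\lambda_jx-\tau+\vartheta_j)\sin\gamma$ to $\beta$;
\item subtract $\lambda_j^{-1}\,\xi_j\cdot A(\alpha)$ from $x$;
\item subtract $\arcsin\big(b_j\cos(\lambda_jx-\tau)\big)$ from $\gamma$.
\end{enumerate}
All five have the form allowed by Definition \ref{def:program}. Start from $x=x_0$ and $\gamma=0$, and write $L=\xi_j\cdot A(\alpha)+\vartheta_j$. After step (1) we have $\sin\gamma=b_j\cos(\lambda_jx_0-\tau)$. Step (3) therefore increases $\beta$ by
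\[
a_j\cos(\lambda_jx_0-\tau+L)\cos(\lambda_jx_0-\tau).
\]
Steps (4) and (5) restore $x=x_0$ and $\gamma=0$. If we perform the five steps with $\tau=0$ and then again with $\tau=\pi/2$, the total increase of $\beta$ is
\[
a_j\big(\cos(\lambda_jx_0+L)\cos\lambda_jx_0+\sin(\lambda_jx_0+L)\sin\lambda_jx_0\big)=a_j\cos L .
\]
This is the $j$-th term of \eqref{eq:Fourier}, and it does not depend on $x_0$.

It remains to fit all the steps into $I$. Divide $I$ into consecutive intervals $I_2,I_3,\dots$ with lengths proportional to $j^{-2}$, accumulating at its right endpoint. Divide $I_j$ into ten equal parts and carry out the ten steps of index $j$ on them, using rescalings of one fixed bump function. These bumps have $C^s$ norms $O(j^{2s+2})$. Since $b_j\le\frac12$, the function of $x$ in steps (1) and (5) has $C^s$ norm at most $C_sb_j\lambda_j^s$. By \eqref{eq:rapid}, the coefficients contributed by $I_j$ thus have rapidly decreasing $C^s$ norms in $(r,x)$, for each $s$. Their sum over $j$ converges in $C^\infty$ and defines a program.

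At the right endpoint of $I_j$ the variables $x$, $\alpha$ and $\gamma$ have their initial values, and $\beta$ has increased by the partial sum of \eqref{eq:Fourier} up to index $j$. Solutions of a smooth ODE are continuous in $r$, so the lemma follows on letting $j\to\infty$.
\end{proof}

\begin{prop}\label{prop:diffeo}
Let $\psi(n)=n+f(n)$, where $f\colon\T^k\to\R^k$ is smooth, $\sup|f|<1$ and $\sup\|Df\|<1$. There is a program whose solution with
\[
x(0)=x_0,\qquad w(0)=(n,0,0)
\]
has the following properties, for all $x_0\in\T$ and $n\in\T^k$.
\begin{enumerate}
\item The function $\alpha(r)$ does not depend on $x_0$.
\item At the end of the circuit, $x(2\pi)=x_0$ and $w(2\pi)=(\psi(n),0,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le a\le k$ put $\psi_a(n)=n+(f_1(n),\dots,f_a(n),0,\dots,0)$. The lift of $\psi_a$ to $\R^k$ is the identity plus a smooth periodic contraction, so $\psi_a$ is a diffeomorphism of $\T^k$. We have $\psi_0=\mathrm{id}$ and $\psi_k=\psi$.

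For $a=1,\dots,k$ in turn, perform the following operations on successive disjoint intervals inside $(0,2\pi)$:
\begin{itemize}
\item add $\arcsin f_a(\psi_{a-1}^{-1}(\alpha))$ to $\beta$, using Lemma \ref{lem:add};
\item add $\sin\beta$ to $\alpha_a$, which is a single step;
\item subtract $\arcsin f_a(\psi_a^{-1}(\alpha))$ from $\beta$, using Lemma \ref{lem:add}.
\end{itemize}
Suppose that $x=x_0$ and $w=(\psi_{a-1}(n),0,0)$ before these operations. The first sets $\beta=\arcsin f_a(n)$. The second moves $\alpha$ to $\psi_a(n)$, and the third returns $\beta$ to $0$. Each ends with $x=x_0$ and $\gamma=0$, so (2) follows by induction. The variable $\alpha$ moves only during the second operations, when $\beta$ does not depend on $x_0$. This proves (1).
\end{proof}

\section{Universality of the Euler equations}\label{sec:universal}

\subsection{Flows on tori}

\begin{theorem}\label{thm:torus}
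Let $X$ be a smooth vector field on $\T^k$. Every $C^\infty$ neighbourhood of the flat metric on $\T^{3k+9}$ contains a metric $g$, with the flat volume form, such that $X$ embeds in the Euler equations on $(\T^{3k+9},g)$. The embedded solutions have constant pressure.
\end{theorem}

\begin{proof}
Let $\varphi_t$ be the flow of $X$. By Lemma \ref{lem:elementary} we may multiply $X$ by a small positive constant, and so assume that $\psi=\varphi_{2\pi}$ satisfies the hypotheses of Proposition \ref{prop:diffeo}. Take the program given there, and take the metric $g_\eps$ of Proposition \ref{prop:angles} with $\eps$ so small that $g_\eps$ lies in the given neighbourhood.

Consider the solution of the program starting from $x_0$ and $(n,0,0)$. Since $P$ depends only on $r$ and $\alpha$, property (1) of Proposition \ref{prop:diffeo} shows that it has the form
\[
x(r)=x_0+\zeta(r,n),\qquad w(r)=w(r;x_0,n).
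\]
Both $\zeta$ and $w$ are smooth in all their arguments. For $n\in\T^k$ and $0\le r\le2\pi$ define
\begin{equation}\label{eq:Wn}
W^n(r,x)=w\big(r;\,x-\zeta(r,\varphi_{-r}(n)),\,\varphi_{-r}(n)\big).
\end{equation}
In words, the particles now at position $r$ are those which entered the circuit $r$ units of time ago, carrying the state that the system had then.

The program is inactive near both ends of $[0,2\pi]$. By property (2),
\[
W^n(r,x)=
\begin{cases}
(\varphi_{-r}(n),0,0)&\text{for $r$ near }0,\\
(\varphi_{2\pi-r}(n),0,0)&\text{for $r$ near }2\pi.
\end{cases}
\]
These two expressions correspond under the shift of $r$ by $2\pi$. Hence $W^n(r,x)$ is a smooth function of $(n,r,x)\in\T^k\times\T^2$. Its $\alpha$-component does not depend on $x$, by property (1).

We claim that $W(t,r,x)=W^{\varphi_t(n)}(r,x)$ solves \eqref{eq:W}. Fix $t_0$ and $x_0$, put $n_0=\varphi_{t_0}(n)$, and consider the curve
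\[
s\mapsto(t,r,x)=\big(t_0+s,\ s,\ x_0+\zeta(s,n_0)\big),\qquad 0\le s\le2\pi .
\]
On it $\varphi_{-r}(\varphi_t(n))=n_0$, so \eqref{eq:Wn} gives $W=w(s;x_0,n_0)$. Thus $dx/ds=P(r,W)$ and $dW/ds=R(r,x,W)$ along the curve, which is \eqref{eq:W} at its points. Every point of $\R\times\T^2$ lies on such a curve, and the claim follows.

Now set $\Phi(n)=U_\eps[W^n]$. This depends smoothly on $n$. By Proposition \ref{prop:angles} it is divergence-free, and $\Phi(\varphi_t(n))$ solves the Euler equations with constant pressure. Finally, evaluate the swirls \eqref{eq:swirls} of $\Phi(n)$ at a point with $r=0$ and $z=0$. Among them are
\[
\eps^{-1}\cos n_a\quad\text{and}\quad-\eps^{-1}\sin n_a,\qquad 1\le a\le k .
\]
So the composition of $\Phi$ with a continuous linear map is an embedding of $\T^k$ in $\R^{2k}$, and $\Phi$ is an injective immersion.
\end{proof}

\subsection{Flows on closed manifolds}

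\begin{theorem}\label{thm:closed}
Let $X$ be a smooth vector field on a closed manifold $N$ of dimension $d\ge1$. Then $X$ embeds in the Euler equations on $(\T^{6d+9},g)$ for metrics $g$ arbitrarily $C^\infty$-close to the flat metric.
\end{theorem}

\begin{proof}
By Whitney's theorem $N$ embeds in $\R^{2d}$, and hence in any ball in $\T^{2d}$. Using a tubular neighbourhood, extend $X$ to a smooth vector field supported in that ball. The submanifold $N$ is invariant under the extension. Apply Theorem \ref{thm:torus} with $k=2d$, and then Lemma \ref{lem:elementary}.
\end{proof}

If one is content with the approximation statement of \cite{TdL}, the metric need not depend on the flow or even on $N$.

\begin{cor}\label{cor:single}
For each $d\ge1$ there is one metric $g$ on $\T^{6d+9}$, as close to the flat metric as we please, with the following property. On every closed manifold of dimension at most $d$, the vector fields that embed in the Euler equations of $g$ are $C^\infty$-dense. In particular, every structurally stable flow on such a manifold is topologically equivalent to a subsystem of these equations.
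\end{cor}

\begin{proof}
There are countably many closed manifolds up to diffeomorphism, and the space of smooth vector fields on each is separable. Choose a sequence $(N_j,X_j)$ that contains a dense set of vector fields on each closed manifold of dimension at most $d$. Take pairwise disjoint balls $B_j\subset\T^{2d}$, embed $N_j$ in $B_j$, and extend $X_j$ to a field $\tilde X_j$ supported in $B_j$. Choose $\delta_j>0$ with $\|\delta_j\tilde X_j\|_{C^j}\le2^{-j}$. Then $X=\sum_j\delta_j\tilde X_j$ is smooth, is tangent to $N_j$, and equals $\delta_jX_j$ there. Apply Theorem \ref{thm:torus} to $X$. By Lemma \ref{lem:elementary} each $X_j$ embeds for the resulting metric.
\end{proof}

\begin{remark}
The metrics above are smooth but in general not analytic, and we make no claim that the invariant manifolds are stable in $\Vect$. We do not know whether $\dim M$ can be chosen independently of $d$.
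\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Flows in three-space}

A smooth vector field on $\R^3$ can be cut off outside a large ball and regarded as a field on $\T^3$. By Theorem \ref{thm:torus}, its dynamics on any compact invariant set is reproduced exactly by the Euler equations on a nearly flat torus of dimension $18$. This applies to the Lorenz equations with any values of the parameters. It also applies to the suspension, realized in a solid torus, of any smooth diffeomorphism of the disc that is the identity near the boundary. Among these are the Turing complete maps used in \cite{CMPP1}. No robustness of the dynamics under perturbation is needed.

\subsection{Horseshoes in dimension four}

For chaos alone two Killing fields suffice, provided that we let the pressure act. We use the force that the swirl exerts when the length of the Killing field varies, as in the reduced equations of \cite{LMP}; see also \cite{Tao2}. The resulting exchange between a uniform current and layered fields resembles the topographic models of Grote, Majda and Ragazzo \cite{GMR}. We know of no earlier smooth example on a closed manifold of this dimension.

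\begin{theorem}\label{thm:four}
There are metrics on $\T^4$, arbitrarily $C^\infty$-close to the flat one, whose Euler equations have a four-dimensional invariant manifold of global smooth solutions containing a suspended horseshoe.
\end{theorem}

\begin{proof}
Use coordinates $(x_1,x_2,\theta_1,\theta_2)$. For small $\kappa,\eps>0$ put
\[
G=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix}^{-1},\qquad V_a=1+\eps\cos x_a\quad(a=1,2).
\]
We first solve
\[
\det(G+D^2\chi)=c\,V_1V_2
\]
for a constant $c$ and a function $\chi$ of mean zero on $\T^2$. At $\eps=0$ a solution is $\chi=0$, $c=\det G$. The linearization there is
\[
(\dot\chi,\dot c)\mapsto\det G\cdot\mathrm{tr}(G^{-1}D^2\dot\chi)-\dot c,
\]
which is an isomorphism of the corresponding H\"older spaces. The implicit function theorem and elliptic regularity give smooth solutions for small $\eps$, with $\chi\to0$ in $C^\infty$ as $\eps\to0$. The metric
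\[
g=\sum_{a,b}(G+D^2\chi)_{ab}\,dx_a\,dx_b+\frac{d\theta_1^2}{V_1}+\frac{d\theta_2^2}{V_2}
\]
has constant volume density, and it is close to the flat metric when $\kappa$ and $\eps$ are small.

For $(n,v)\in\T^2\times\R^2$ define the divergence-free field
\[
u=\sum_a\big(v_a\,\partial_{x_a}+V_a\sigma_a\,\partial_{\theta_a}\big),
\qquad
\sigma_a=\frac{2}{\sqrt\eps}\,\big(2-\cos(x_a-n_a)\big)^{1/2}.
\]
The map $(n,v)\mapsto u$ is an embedding, and
\[
u^\flat=Gv\cdot dx+d(v\cdot\nabla\chi)+\sum_a\sigma_a\,d\theta_a .
\]
If $n$ and $v$ depend on time and $\dot n=v$, then the swirls $\sigma_a$ are transported, and
\[
\partial_tu^\flat+\iota_u\,du^\flat
=\sum_a\Big((G\dot v)_a-\frac2\eps(1+\eps\cos x_a)\sin(x_a-n_a)\Big)dx_a+d(\dot v\cdot\nabla\chi).
\]
The coefficient of $dx_a$ in the sum depends only on $x_a$ and $t$, and its mean in $x_a$ is $(G\dot v)_a+\sin n_a$. The form is exact when these two means vanish. With $\rho=Gv$, we conclude that $u$ solves \eqref{eq:Euler} whenever $(n,\rho)$ follows the complete Hamiltonian flow of two coupled pendula,
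\[
H=\big(\tfrac12\rho_1^2-\cos n_1\big)+\big(\tfrac12\rho_2^2-\cos n_2\big)+\kappa\rho_1\rho_2 .
\]
This system does not depend on $\eps$.

We now apply the criterion of Holmes and Marsden \cite{HM}. It concerns a Hamiltonian $H_1+H_2+\kappa H'$ in which $H_1$ and $H_2$ have one degree of freedom each, $H_1$ has an orbit homoclinic to a hyperbolic saddle, and $H_2$ has a family of periodic orbits. Integrate $\{H_1,H'\}$ over all time along the homoclinic orbit and one of the periodic orbits, as a function of their relative phase. If this function has a simple zero, then for all small $\kappa>0$ there is a horseshoe on the corresponding energy level.

In our case the homoclinic orbit has $\rho_1=2\operatorname{sech}t$. For the second pendulum take an oscillation of small amplitude $\delta$ and frequency $\Omega$ close to $1$. Then $\rho_2=\delta\cos\Omega t+O(\delta^2)$, uniformly in $t$ and also after two differentiations. Up to sign, the function in question is
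\[
\int_{-\infty}^\infty\dot\rho_1(t)\,\rho_2(t+t_0)\,dt
=2\pi\delta\,\Omega\operatorname{sech}(\pi\Omega/2)\,\sin\Omega t_0+O(\delta^2),
\]
with the error measured in $C^1$. It has simple zeros once $\delta$ is small. Fixing $\delta$, then $\kappa$, and then $\eps$ completes the proof.
\end{proof}

\begin{remark}
The proof needs one swirl for each pendulum. It does not decide whether smooth Euler solutions on a closed Riemannian 3-manifold can form a horseshoe.
\end{remark}

\end{document}
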